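\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Nz}{N^{\rho,p}(\Omega)}
\DeclareMathOperator{\dist}{dist}

\title[Zero nonlocal gradient on Lipschitz domains]{Functions with zero nonlocal gradient on Lipschitz domains: rough kernels, sharp exponents and horizon-uniform estimates}
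\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck and Sch\"onberger showed that the $L^p$-functions with vanishing finite-horizon fractional gradient of order $s$ on a $C^{1,1}$-domain are parametrized by their collar values and their mean if $1<p<\frac2{1-s}$. We prove this characterization for general monotone radial kernels of order at least $s$, with no smoothness assumption. It holds on every bounded Lipschitz domain for $1\le p\le\frac{2-s}{1-s}$, and on $C^1$-domains, convex domains and Lipschitz polyhedra for $1\le p<\frac2{1-s}$. Both ranges are sharp. The estimates are uniform as the horizon tends to $0$ and as the order tends to $1$, and they show that such functions approach a constant exponentially fast away from the boundary. The proof combines Frostman's maximum principle with an induction on the horizon.
\end{abstract}

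\maketitle

\section{Introduction}

On a connected open set, a single number describes a function whose gradient vanishes. The situation is different for the nonlocal gradients
\[
D_\rho u(x)=\int_{\R^n}\frac{u(x)-u(y)}{|x-y|}\frac{x-y}{|x-y|}\rho(x-y)\,dy,
\]
where $\rho$ is a radial kernel that vanishes beyond a horizon $\delta$. Computing $D_\rho u$ in a bounded domain $\Omega$ requires the values of $u$ in $\Omega_\delta=\Omega+B_\delta$, which includes the collar $\Gamma_\delta=\Omega_\delta\setminus\overline\Omega$. We study the space
\[
\Nz=\{h\in L^p(\Omega_\delta):D_\rho h=0\text{ in }\Omega\}.
\]

The model kernel, introduced in \cite{BCM}, is $\rho^s_\delta\propto w_\delta|\cdot|^{1-s-n}$. Here $s\in(0,1)$, and $w_\delta$ is a smooth, radially decreasing cut-off equal to $1$ near the origin. For this kernel, Kreisbeck \& Sch\"onberger \cite[Theorem~3.8 and Proposition~3.9]{KS} proved that
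\begin{equation}\label{iso}
\Nz\to\R\times L^p(\Gamma_\delta),\quad h\mapsto\Bigl(\int_\Omega h\,dx,\ h|_{\Gamma_\delta}\Bigr)\quad\text{is an isomorphism}
\end{equation}
if $\Omega$ is of class $C^{1,1}$ and $1<p<\frac2{1-s}$. They also showed that the upper bound on $p$ is needed for smooth $\Omega$. Their proof writes $D_\rho u=\nabla(Q*u)$ as in \cite{BCM,CKS}, inverts the convolution with $Q$, and applies the theory of pseudo-differential Dirichlet problems, in particular \cite{AG}. This route uses the smoothness of the kernel and of the boundary, and it does not track the dependence on $\delta$ or $s$. Function spaces for general kernels are developed in \cite{BMS}, and Neumann problems for such kernels in \cite{BG}. We are not aware of an extension of \eqref{iso} itself.
\medskip

\textbf{Characterization of $\Nz$.}
We treat the kernels of Definition~\ref{def:kernel}, which satisfy a monotonicity condition and have order at least $s$. They include $w|\cdot|^{1-s-n}$ with any radially decreasing cut-off $w$, for instance $w=\one_{B_\delta}$, and all compactly supported kernels satisfying (H0)--(H3) of \cite{BMS}. Theorems~\ref{th:main} and~\ref{th:sharp} give the following.
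\begin{itemize}
\item[$(i)$] On every bounded Lipschitz domain, \eqref{iso} holds for $1\le p\le\frac{2-s}{1-s}$. This range always contains $[1,2]$.
\item[$(ii)$] On $C^1$-domains, convex domains and Lipschitz polyhedra, it holds for $1\le p<\frac2{1-s}$.
\item[$(iii)$] In both cases, every $h\in\Nz$ satisfies
\[
\norm{e^{\gamma_0\dist(\cdot,\partial\Omega)/\delta}(h-c)}_{L^p(\Omega)}\le C\norm{h-c}_{L^p(\Gamma_\delta)},
\]
where $c$ is the constant value of $Q*h$ in $\Omega$. The constants $C,\gamma_0>0$ do not depend on $\delta\le1$, and they are the same for all kernels $\rho_\delta^{s'}$ with $s\le s'<1$.
\item[$(iv)$] For kernels of exact order $s$, such as $\rho^s_\delta$, both ranges are optimal. If $p\ge\frac2{1-s}$, then \eqref{iso} fails on every bounded Lipschitz domain. If $n\ge2$ and $p>\frac{2-s}{1-s}$, it fails on some bounded Lipschitz domain.
\end{itemize}
Since $p=1$ is included, we obtain a representation formula for the elements of $\Nz$ for all $p\in[1,\infty]$. For $p\ge\frac2{1-s}$ and the kernels in $(iv)$, the collar values alone determine $h$. Beyond this formula, we do not describe which collar values occur in that range.
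\medskip

\textbf{Method and related work.}
We never invert the convolution with $Q$. Instead, we use that $Q$ is subharmonic away from the origin, so that Frostman's maximum principle (cf.~\cite{L}) applies. We combine this with energy estimates based on Savar\'e's local translations \cite{S} and on Combes--Thomas weights \cite{CT}. This controls the equation $Q*\mu=F$ for data that are Lipschitz on the scale of the horizon. Our class of kernels is stable under truncation, which lets us reach arbitrary collar values by repeatedly doubling the horizon.

The closest results on Lipschitz domains concern the Dirichlet problem for $(-\Delta)^a$, whose order corresponds to ours via $2a=1-s$. Borthagaray \& Nochetto \cite{BN} adapted Savar\'e's method to this problem. Colombo, Fern\'andez-Real \& Ros-Oton \cite{CFR} proved a Dahlberg theorem, also for stable operators. Ma \& Yang \cite{MY} obtained $W^{t,p}$-estimates for $a\le t<2a$, with the sharp exponent $(2a+1)/t$ when $a<\frac12$. Our exponent $\frac{2-s}{1-s}$ is the value of theirs at the endpoint $t=2a$, which they exclude and which is the case relevant to \eqref{iso}. Three devices used below also appear in \cite{MY}: interpolation between a square estimate and boundary decay, a dual maximal function bound, and counterexamples built on Cantor sets. The proofs in \cite{CFR,MY} rely on Green functions and the boundary Harnack principle, which we do not have at our disposal for the inverse of $Q*$.
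\medskip

\textbf{Outline.}
Section~\ref{sec:prelim} introduces the kernels and domains. Section~\ref{sec:conv} treats the convolution equation with Lipschitz data. The characterization is proved in Section~\ref{sec:char}, and its sharpness in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge1$, $s\in(0,1)$ and $\alpha:=1-s$. We write $\jb x=(1+|x|^2)^{1/2}$ and $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, and $\langle\cdot,\cdot\rangle$ is the $L^2$-pairing. Functions on subsets of $\R^n$ are extended by zero. We fix a radial mollifier $0\le\varphi\in C_c^\infty(B_1)$ that is positive on $\overline{B_{1/2}}$, and set
\[
\varphi_t=t^{-n}\varphi(\cdot/t),\qquad \Lambda_tu=(\varphi_t-\varphi_{2t})*u.
\]
We also fix a partition of unity $\psi_a=\psi(\cdot-a)$, $a\in\mathbb Z^n$, with $\psi\in C_c^\infty(B_n)$.

\subsection{Kernels}
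Let $0\le\rho\in L^1(\R^n)$ be radial, vanish outside $B_\delta$, and be normalized by $\int\rho=n$. We identify $\rho$ with its radial profile and put
\[
f(t)=t^{n-2}\rho(t),\qquad q(r)=\frac1n\int_{B_r}\rho\,dx=|B_1|\int_0^rtf(t)\,dt.
\]

\begin{definition}[Admissible kernels]\label{def:kernel}
The kernel $\rho$ is \emph{admissible} with parameters $s,\nu\in(0,1)$ and $A\ge1$ if
\begin{itemize}
\item[(K1)] $f$ is nonincreasing on $(0,\infty)$, and $t^\nu f(t)$ is nonincreasing on $(0,\nu\delta)$;
\item[(K2)] $q(R)\le A(R/r)^{1-s}q(r)$ for $0<r<R$.
\end{itemize}
It is \emph{strict} if, in addition, $t^\nu f(t)$ is nonincreasing on $(0,\infty)$.
\end{definition}

If $t^{n+s-1}\rho(t)$ is nonincreasing, then $\rho$ is admissible with $\nu=\frac12$ and $A=1$. This covers $\rho^{s'}_\delta$ for all $s'\ge s$. For (K2) to hold with some $A$, it suffices that this function is almost decreasing near $0$.

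We define the truncated potentials
\begin{equation}\label{Qr}
Q_r=\int_0^r\frac{\one_{B_t}}{|B_t|}\,dq(t),\qquad Q=Q_\delta,\quad\text{so that}\quad Q(x)=\int_{|x|}^\infty\frac{\rho(t)}t\,dt .
\end{equation}
Then $Q_r$ vanishes outside $B_r$, $\int Q_r=q(r)$ and $\int Q=1$. By (K1) and (K2), $|\nabla Q(x)|=\rho(x)/|x|$ is radially nonincreasing, and
\begin{equation}\label{basic}
r^n\rho(r)\le C(n)\bigl(q(r)-q(r/2)\bigr),\qquad \int_r^\infty f\,dt\le C\frac{q(r)}r .
\end{equation}
For $r\le\delta$, the kernel $\rho^{(r)}=q(r)^{-1}r^n\rho(r\,\cdot)\one_{B_1}$ has horizon $1$ and is admissible \emph{with the same parameters}. It is strict if $r\le\nu\delta$, and its potential is $q(r)^{-1}r^nQ_r(r\,\cdot)$.

For test functions one has $D_\rho u=\nabla(Q*u)$, see \cite[Section~2]{BMS}. Hence the weak nonlocal gradient of $u\in L^1(\Omega_\delta)$ is the distributional gradient of $Q*u$ in $\Omega$. As in \cite{KS}, it follows that for connected $\Omega$ the space $\Nz$ consists of the $L^p$-solutions of
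\begin{equation}\label{C}
Q*h=c\ \text{ in }\Omega,\qquad h=g\ \text{ in }\Gamma_\delta,\tag{C}
\end{equation}
with $c\in\R$ and $g\in L^p(\Gamma_\delta)$.

\begin{lemma}[Bounds on the symbol]
If $\rho$ is admissible and $\delta=1$, then $\widehat Q(\xi)$ is comparable to $q(1/\jb\xi)$. In particular, $\widehat Q\ge C^{-1}\jb\cdot^{-\alpha}$. Moreover,
\begin{equation}\label{peetre}
\widehat Q(\xi)\le C\jb{\xi-\xi'}\widehat Q(\xi'),\qquad
\jb\xi\,|\widehat Q(\xi)-\widehat Q(\xi')|\le C\jb{\xi-\xi'}^3\widehat Q(\xi)^{\frac12}\widehat Q(\xi')^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(t)=\int_{\mathbb S^{n-1}}(1-\cos t\omega_1)\,d\omega$ and $r=1/|\xi|$. Two integrations by parts give
\[
|\xi|^2\widehat Q(\xi)=\int Q\,\Delta(1-\cos x\cdot\xi)\,dx=\int_0^\infty k(t|\xi|)\,(-df(t)).
\]
Thus $\widehat Q(\xi)\le C\int\min\{r,t\}^2(-df)=Cq(r)$, and also $\widehat Q\le1$. For the lower bound, keep only $t<\nu/\jb\xi$, where $-df\ge\nu f\,dt/t$ and $k(t|\xi|)\ge C^{-1}t^2|\xi|^2$. By \eqref{basic}, the gradient of the last integral in the display is at most $C\int\min\{t,t^2/r\}(-df)\le Cq(r)/r$. Together with $|\nabla\widehat Q|\le1$, this gives $|\nabla\widehat Q|\le C\widehat Q/\jb\cdot$. Now \eqref{peetre} follows from (K2) and the mean value theorem.
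\end{proof}

\subsection{Domains}
An open set $U$ satisfies the \emph{cone condition} with constant $\ell\in(0,1)$ if for every $a\in\R^n$ there is a unit vector $e$ with
\begin{equation}\label{cone}
(U\cap B_\ell(a))+B_{\ell t}(te)\subset U\qquad\text{for }0<t\le\ell .
\end{equation}
Bounded Lipschitz domains and half-spaces have this property. With $d(x)=\dist(x,U)$, it implies
\begin{equation}\label{density}
|U\cap B_{2r}(x)|\ge C^{-1}r^n\qquad\text{if }d(x)\le r\le1,
\end{equation}
and hence $|\partial U|=0$.

\begin{definition}[Flatness]
We call $U$ \emph{$\eta$-flat at $(x,r)$} if $|(U\triangle\Hs)\cap B_{r/\eta}(x)|\le\eta r^n$ for some half-space $\Hs$. We call $U$ \emph{flat up to codimension two} if for each $\eta\in(0,1)$ there is $C_\eta$ with the following property: for $0<r\le R\le1$ and $a\in\R^n$, the points $x\in B_R(a)$ such that $U$ is not $\eta$-flat at $(x,r)$ can be covered by at most $C_\eta(R/r)^{n-2}$ balls of radius $r$.
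\end{definition}

This property and the cone condition pass from $U$ to $U/r$, $r\le1$, with the same constants.

\begin{example}\label{ex}
Bounded $C^1$-domains, Lipschitz polyhedra and bounded convex domains are flat up to codimension two. It suffices to consider $r$ and $R$ that are small in terms of $\eta$ and the domain. A $C^1$-domain then has no non-flat points. For a polyhedron, they lie within distance $Cr/\eta$ of the faces of dimension $n-2$.

A convex domain with $n\ge2$ is locally the epigraph of a convex Lipschitz function $\phi$, and $|D^2\phi|(B'_t)\le Ct^{n-2}$ for balls $B'_t\subset\R^{n-1}$. By Poincar\'e's inequality, the $L^1(B'_t)$-distance from $\phi$ to the affine functions is at most $Ct^2|D^2\phi|(B'_t)$. A non-flat point $x=(x',x_n)$ therefore lies within $r/\eta$ of the graph and satisfies $|D^2\phi|(B'_{r/\eta}(x'))\ge C^{-1}\eta^3r^{n-2}$. A maximal disjoint family of these balls has at most $C_\eta(R/r)^{n-2}$ members, which gives the covering.
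\end{example}

\section{The convolution equation with Lipschitz data}\label{sec:conv}

In this section, $\rho$ is admissible with $\delta=1$, and $U$ satisfies the cone condition. Thus $q(t)\ge t^\alpha/A$ for $t\le1$. Constants depend only on $n,s,\nu,A,\ell$, on the exponents and cut-offs in the statements, and on the numbers $C_\eta$ when flatness is assumed. They do not depend on the diameter of $U$. \emph{Rescaling} means applying a result to $\rho^{(r)}$ and a translate of $U/r$.

\subsection{Energy estimates}
Put $[\mu]_b^2=\int\jb\xi^b\widehat Q|\widehat\mu|^2d\xi$. Let $\Hc$ be the Hilbert space of real tempered distributions with $[\mu]_0<\infty$, and let $\Hc_U$ be the closure of $L^2(U)$ in $\Hc$. By \eqref{peetre}, multiplication by a test function is bounded for each norm $[\cdot]_b$. The dual of $\Hc$ contains $H^{\alpha/2}(\R^n)$. So for $F\in H^1(\R^n)$, the Riesz representation theorem gives a unique $\Sc F\in\Hc_U$ with $Q*\Sc F=F$ a.e.\ in $U$.

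\begin{lemma}[Local energy estimate]\label{le:energy}
There is $\gamma>0$ with the following property. If $b\in[\alpha,1)$, $\chi\in C_c^\infty(\R^n)$, $\chi_a=\chi(\cdot-a)$, and $F\in H^1(\R^n)$ is supported in $B_n(a_0)$, then
\[
[\chi_a\Sc F]_b\le Ce^{-\gamma|a-a_0|}\norm F_{H^{(b+\alpha)/2}}\qquad\text{for all }a\in\R^n.
\]
In particular, $\norm{\Sc F}_{L^2(B_1(a))}\le Ce^{-\gamma|a-a_0|}\norm F_{H^\alpha}$.
\end{lemma}

\begin{proof}
Let $a_0=0$ and $\mu=\Sc F$.

\emph{Step 1: Decay.} We may assume in this step that $U$ is bounded, since the step does not use \eqref{cone} and the solutions for $U\cap B_R$ converge to $\mu$ in $\Hc$. For $|\zeta|\le1$, the first inequality in \eqref{peetre} shows that the Fourier transform of $(\cosh(\zeta\cdot x)-1)Q$ is bounded by $C|\zeta|^2\widehat Q$. If $|\zeta|=\gamma$ is small and $\mu_\zeta=e^{\zeta\cdot x}\mu$, then
\[
\langle e^{\zeta\cdot x}F,\mu_\zeta\rangle=\langle Q*\mu,e^{2\zeta\cdot x}\mu\rangle=\langle(Q\cosh(\zeta\cdot x))*\mu_\zeta,\mu_\zeta\rangle\ge C^{-1}[\mu_\zeta]_0^2 .
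\]
Taking $\zeta$ in the direction of $a$ yields $[\chi_a\mu]_0\le Ce^{-\gamma|a|}\norm F_{H^{\alpha/2}}$.

\emph{Step 2: Regularity.} By a partition of unity, we may assume $\chi\in C_c^\infty(B_\ell)$. Let $\sigma=\chi_a\mu$, and let $\tilde\chi$ be a cut-off equal to $1$ on $B_3$. The commutator $G=Q*\sigma-\chi_a(Q*\mu)$ is unchanged if $\mu$ is replaced by $\tilde\chi_a\mu$. Hence \eqref{peetre} and Young's inequality give $\int\jb\xi^2|\widehat G|^2/\widehat Q\le C[\tilde\chi_a\mu]_0^2$.

We have $Q*\sigma=W:=\chi_aF+G$ in $U$. By \eqref{cone}, $\sigma-\sigma(\cdot-z)\in\Hc_U$ for $z\in B_{\ell t}(te)$ and $t\le\ell$. Testing with it gives
\[
\int(1-\cos z\cdot\xi)\widehat Q|\widehat\sigma|^2d\xi\le2\int\min\{1,t|\xi|\}|\widehat W||\widehat\sigma|\,d\xi .
\]
The average of $1-\cos z\cdot\xi$ over these $z$ is at least $C^{-1}\min\{1,t|\xi|\}^2$. We average, and integrate against $t^{-1-b}dt$ over $(\eps,\ell)$. With $\omega=\min\{\jb\xi,1/\eps\}^b$, the result is
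\[
\int\omega\widehat Q|\widehat\sigma|^2d\xi\le C[\sigma]_0^2+C\int\omega|\widehat W||\widehat\sigma|\,d\xi .
\]
The left side is finite. Absorbing and letting $\eps\to0$, we get $[\sigma]_b\le C[\tilde\chi_a\mu]_0+C\norm{\chi_aF}_{H^{(b+\alpha)/2}}$. Step 1 now gives the claim. The last assertion is the case $b=\alpha$.
\end{proof}

If $F$ is locally Lipschitz and $F,\nabla F$ grow at most polynomially, we define $\Sc F=\sum_a\Sc(\psi_aF)$. This is the only function $\mu$ with polynomially bounded local $L^2$-norms that vanishes outside $U$ and solves $Q*\mu=F$ in $U$. Indeed, any such $\mu$ satisfies
\begin{equation}\label{sym}
\langle\mu,\phi\rangle=\langle\mu,Q*\Sc\phi\rangle=\langle F,\Sc\phi\rangle\qquad\text{for }\phi\in C_c^\infty(\R^n).
\end{equation}
Let $\Sc_r$ be the solution operator for $Q_r$ in place of $Q$. By uniqueness, $\mu=\Sc F$ satisfies
\begin{equation}\label{ren}
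\mu=\Sc_rF_r\quad\text{and}\quad F-Q*\mu=F_r-Q_r*\mu,\qquad\text{where }F_r:=F-(Q-Q_r)*\mu .
\end{equation}

For $t\le1$ we have $\jb{t\xi}^2|\widehat\varphi(t\xi)-\widehat\varphi(2t\xi)|^2\le Ct^bq(t)^{-1}\jb\xi^b\widehat Q(\xi)$. Suppose that $t\le r\le1$ and $|F(z)|+r|\nabla F(z)|\le\jb{(z-x)/r}^{n+2}$. Then Lemma~\ref{le:energy} and rescaling yield, for $b\in[\alpha,1)$,
\begin{equation}\label{square}
\int_{B_{4r}(x)}|\Lambda_t\Sc_rF|^2+t^2|\nabla\Lambda_t\Sc_rF|^2\,dz\le C\frac{r^n(t/r)^b}{q(t)q(r)} .
\end{equation}

The next lemma compensates for the lack of smoothness of $\rho$. We write $\norm F_{m,r}=\sum_{j=0}^mr^j\norm{\nabla^jF}_{L^\infty}$ and $\kappa=\frac{1+\alpha}2\in(\alpha,1)$.

\begin{lemma}[Reduction to smooth data]\label{le:smooth}
There is $\theta\in(0,\nu]$ such that, whenever $\norm F_{1,1}\le1$, there are functions $F^j,G^j$ with $\norm{F^j}_{n+1,\theta^j}\le C\theta^{j\kappa}$ and $\norm{G^j}_{1,\theta^j}\le\theta^{j\kappa}$ for which $\mu_j=\Sc_{\theta^j}F^j$ and $\tilde\mu_j=\Sc_{\theta^j}G^j$ satisfy, for all $J\ge1$,
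\[
\Sc F=\sum_{j=1}^J\mu_j+\tilde\mu_J,\qquad F-Q*\Sc F=\sum_{j=1}^J(F^j-Q_{\theta^j}*\mu_j)+G^J-Q_{\theta^J}*\tilde\mu_J .
\]
The $L^2$-averages of $\mu_j$ and $\tilde\mu_j$ over balls of radius at least $\theta^j$ are at most $C\theta^{j(\kappa-\alpha)}$.
\end{lemma}

\begin{proof}
Let $\mu=\Sc F$ and $K=Q-Q_\theta$. Split $F_\theta=F^1+G^1$ with $F^1=\varphi_\theta*F-\varphi_\eps*K*\mu$. Since $\norm\mu_{L^2(B_1(a))}\le C$ for all $a$, we have $\norm{F^1}_{n+1,\theta}\le C(\theta,\eps)$ and
\[
\norm{G^1}_{1,\theta}\le3\theta+C\norm{K-\varphi_\eps*K}_{H^1}\le3\theta+C(\theta)\eps^{1/2}.
\]
The last step uses that $\nabla K$ is bounded by $C(\theta)$ in $L^\infty\cap BV$, by \eqref{basic} and monotonicity. Choose $\theta$, and then $\eps$, so that the right side is at most $\theta^\kappa$. Now \eqref{ren} is the claim for $J=1$. We repeat the construction for $G^1,G^2,\dots$ by rescaling. The last assertion follows from Lemma~\ref{le:energy}, rescaled.
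\end{proof}

\subsection{Positive solutions}
We call $\mu=\Sc F$ a \emph{positive solution} if $\norm F_{1,1}\le1$, $\mu\ge0$, and $Q*\mu\le F$ on all of $\R^n$.

\begin{lemma}[Maximum principle]\label{le:max}
Let $U$ be bounded. Then $\Sc1$ is a positive solution. If $\rho$ is strict and $\norm F_{2,1}\le1$, then $\Sc F$ is $C$ times a difference of two positive solutions.
\end{lemma}

\begin{proof}
On $\R^n\setminus\{0\}$, with $t=|x|$, we have $\Delta Q=-t^{1-n}f'\ge0$ in distributions. If $\rho$ is strict, then $\Delta Q\ge\nu t^{-n}f\ge\nu Q$. Write $F=(F+C)-C$ and normalize. It then suffices to prove $\Sc F\ge0$ and $Q*\Sc F\le F$ under the following assumptions, with $\lambda\in\{0,\nu\}$: $F\ge0$, $\Delta F\le\lambda F$, and $\Delta Q\ge\lambda Q$ away from $0$.

For $\eps>0$, minimize $\eps\norm\sigma_{L^2}^2+\langle Q*\sigma-2F,\sigma\rangle$ over $0\le\sigma\in L^2(U)$. The minimizer satisfies $\eps\sigma=\one_U(F-Q*\sigma)_+$, so it is bounded and $v=Q*\sigma-F$ is continuous. The set $\{v>0\}$ is open and bounded, and $\sigma$ vanishes on it. Thus $\Delta v\ge\lambda v\ge0$ there, and the classical maximum principle shows that this set is empty. Hence $Q*\sigma\le F$ everywhere, and $\eps\sigma+Q*\sigma=F$ in $U$.

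Testing with $\sigma$ bounds $\eps\norm\sigma_{L^2}^2+[\sigma]_0^2$ independently of $\eps$. Therefore $\sigma\rightharpoonup\Sc F$ in $\Hc$ as $\eps\to0$. Both inequalities pass to the limit a.e., and the second holds everywhere because $Q*\Sc F$ is lower semicontinuous.
\end{proof}

For a positive solution $\mu=\Sc F$, we define
\begin{gather*}
M(x,r)=q(r)\fint_{B_r(x)}\mu,\qquad M^*(x,r)=r\norm{\nabla F}_{L^\infty}+\sum_{k\ge0}2^{-k}M(x,2^kr),\\
V(x,r)=Q_r*\mu(x)=\int_0^rM(x,t)\frac{dq(t)}{q(t)} .
\end{gather*}
By \eqref{ren}, $V(\cdot,r)\le F_r$, with equality a.e.\ in $U$. Fubini's theorem and a dyadic decomposition of $\nabla(Q-Q_r)$, using \eqref{basic}, give
\begin{gather}
M(x,r)\le C\fint_{B_{2r}(x)}V(\cdot,r)\le CM(x,4r),\label{MV}\\
r|\nabla F_r(z)|\le CM^*(z,r)\le C\jb{(z-x)/r}^{n+1}M^*(x,r).\label{grad}
\end{gather}
The constants in these two lines depend only on $n$. If $d(x)\le r\le1$, then \eqref{density} and \eqref{MV} provide a point of $U\cap B_{2r}(x)$ at which $0\le F_r\le CM^*(x,r)$. Consequently,
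\begin{equation}\label{Fr}
|F_r(z)|+r|\nabla F_r(z)|\le C\jb{(z-x)/r}^{n+2}M^*(x,r)\qquad\text{if }d(x)\le r\le1 .
\end{equation}

\begin{lemma}[Decay at small scales]\label{le:decay}
There is $\beta\in(0,\frac12]$ such that every positive solution satisfies $V(x,r)+M^*(x,r)\le Cq(r)^\beta$ for $x\in\R^n$ and $r\le1$.
\end{lemma}

\begin{proof}
Let $\overline V(r)=\sup_xV(x,r)\le1$. By \eqref{MV}, (K2) and a covering, $M(x,2^kr)\le C2^{k\alpha}\overline V(r)$. Thus $M^*(x,r)\le r+C\overline V(r)$ and, for each $i\in\mathbb N$,
\[
M^*(x,r)\le r+C2^{in}M(x,2^ir)+C2^{-is}\overline V(r).
\]
Suppose $V(x,t)>0$, so that $d(x)\le t$, and let $t\le r\le2^{-i}R$ with $R\le1$. For a large fixed $i$, \eqref{Fr} yields
\[
V(x,t)\le V(x,r)\le F_r(x)\le CR+CM(x,2^ir)+\tfrac14\overline V(R).
\]
We average over $\tau=2^ir\in[2^it,R]$ with respect to $dq(\tau)/q(\tau)$ and obtain
\[
\overline V(t)\le CR+\Bigl(\frac14+\frac C{\log(q(R)/q(2^it))}\Bigr)\overline V(R).
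\]
By (K2), there is therefore $\Theta\ge4$ such that $q(R)\ge\Theta q(t)$ implies $\overline V(t)\le\frac12\overline V(R)+Cq(R)$. Iterating along radii $t_j$ with $q(t_j)=\Theta^{-j}$ gives $\overline V(t_j)\le C2^{-j}$. The claim follows with $\beta=\log2/\log\Theta$.
\end{proof}

\subsection{Higher integrability}
Near a flat piece of boundary, $\beta$ can be improved to almost $\frac12$. The next lemma is one step of this improvement.

\begin{lemma}[Estimate at flat points]\label{le:flat}
For each $\eps>0$ there is $C_\eps$, and for each $\eps>0$ and $t_0\in(0,1)$ there is $\eta>0$, such that the following holds. If $U$ is $\eta$-flat at $(0,1)$ and $|F|+|\nabla F|\le\jb\cdot^{n+2}$, then
\begin{equation}\label{flat}
|\varphi_t*\Sc F(0)|\le C_\eps t^{-\eps}q(t)^{-1/2}\qquad\text{for }t_0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_U=\Sc\varphi_t$, so that $\varphi_t*\Sc F(0)=\langle F,\sigma_U\rangle$ by \eqref{sym}. Lemma~\ref{le:energy} with some $b>\alpha$ and the Sobolev embedding give an exponent $\bar p>2$ with
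\begin{equation}\label{tail}
\norm{\sigma_U}_{L^{\bar p}(B_1(a))}\le Ct^{-n-1}e^{-\gamma|a|}.
\end{equation}

\emph{Step 1: Half-spaces.} We prove \eqref{flat} for all $t\le1$ when $U$ is a half-space. Assume first that $\norm F_{n+1,1}\le1$. By \eqref{sym} and translation invariance, $\Sc$ commutes with tangential derivatives. So \eqref{square} with $r=1$ also holds for the tangential derivatives of $\Sc F$ up to order $n-1$. We apply the Sobolev embedding on a tangential unit ball, and on a normal interval of length $t$. It gives $|\Lambda_t\Sc F|^2\le Ct^{b-1}/q(t)$. Summing over the scales $2^kt\le1$ proves \eqref{flat} with $\eps=\frac{1-b}2$, and $b<1$ is arbitrary.

If only $\norm F_{1,1}\le1$, use Lemma~\ref{le:smooth} with the first $J$ such that $\theta^J<t$. The terms $\mu_J$ and $\tilde\mu_J$ contribute at most $C$. For $j<J$, rescaling the previous case gives $|\varphi_t*\mu_j|\le C_\eps\theta^{j\kappa}t^{-\eps}(q(t)q(\theta^j))^{-1/2}$, and these bounds sum to \eqref{flat}.

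For general $F$, cut off at radius $t^{-\eps}$. The inner part has $\norm\cdot_{1,1}\le Ct^{-(n+2)\eps}$, and the outer part contributes at most $C_\eps$ by \eqref{tail}. It remains to rename $\eps$.

\emph{Step 2: Perturbation.} Let $\Hs$ be the half-space in the definition of flatness, and let $\sigma=\sigma_U-\sigma_\Hs$. Then $Q*\sigma=0$ in $U\cap\Hs$ and $\sigma=0$ outside $U\cup\Hs$. Hence $[\sigma]_0^2\le C\norm\sigma_{L^2}\norm\sigma_{L^2(U\triangle\Hs)}$. By \eqref{tail} and H\"older's inequality, this tends to $0$ as $\eta\to0$, uniformly in $U$, $\rho$ and $t\ge t_0$. Cutting off $F$ at radius $R$, we get
\[
|\langle F,\sigma\rangle|\le C(R)[\sigma]_0+C(t_0)e^{-\gamma R/2}\le1
\]
if $R$ is large and then $\eta$ is small. Together with Step 1, this proves the lemma.
\end{proof}

We now fix the exponent
\begin{equation}\label{p0}
p_0=\frac2{1-s}\ \text{ if $U$ is flat up to codimension two},\qquad p_0=2+\frac s{(1-s)(1-\beta)}\ \text{ otherwise}.
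\end{equation}
In both cases, $p_0>\frac{2-s}{1-s}>2$.

\begin{proposition}[Estimates for Lipschitz data]\label{prop:lip}
Let $U$ be bounded, $\norm F_{1,1}\le1$ and $\mu=\Sc F$. Then
\begin{itemize}
\item[$(i)$] $Q*|\mu|\le C$;
\item[$(ii)$] $|F(y)-Q*\mu(y)|\le Cq(d(y))^\beta$ for $y\notin\overline U$;
\item[$(iii)$] $\norm\mu_{L^p(B_1(a))}\le C$ for $2<p<p_0$ and $a\in\R^n$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Positive solutions.} Let $\mu$ be a positive solution. Then $(i)$ is clear, and so is $(ii)$ if $d(y)>1$. If $r=d(y)\le1$, then $0\le F(y)-Q*\mu(y)\le F_r(y)$, and $(ii)$ follows from \eqref{Fr} and Lemma~\ref{le:decay}.

Since $\mu=\varphi_1*\mu+\sum_{k\ge1}\Lambda_{2^{-k}}\mu$, it suffices for $(iii)$ to bound $\int_{B_1(a)}|\Lambda_t\mu|^p$ by a constant times a positive power of $t\le\frac12$. If $t\le r\le1$ and $\Lambda_t\mu\not\equiv0$ on $B_r(x)$, then $B_r(x)\subset B_{4r}(x')$ for some $x'\in U$. Thus \eqref{ren}, \eqref{square}, \eqref{Fr} and $M^*\le C$ imply
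\begin{equation}\label{square2}
\int_{B_r(x)}|\Lambda_t\mu|^2\le C\frac{r^n(t/r)^b}{q(t)q(r)}\qquad\text{for all }x\in\R^n .
\end{equation}
Lemma~\ref{le:decay} also gives $|\Lambda_t\mu|\le Cq(t)^{\beta-1}$. With $r=1$ we find
\[
\int_{B_1(a)}|\Lambda_t\mu|^p\le Ct^{\,b-\alpha-\alpha(1-\beta)(p-2)} .
\]
For the second value of $p_0$ in \eqref{p0}, the exponent is positive if $b$ is close to $1$.

\emph{Step 2: Positive solutions on flat sets.} Let $U$ be flat up to codimension two and $\alpha p<2$. Choose $b$ and $\eps$ with $b-2\eps p-\alpha p/2>0$. Let $t_0=2^{-i}$, and take $\eta$ from Lemma~\ref{le:flat}. Suppose that $d(x)\le r\le1$ and that $U$ is $\eta$-flat at $(x,r)$. We apply that lemma, rescaled, to $\mu=\Sc_rF_r$. Using \eqref{Fr} and $\mu\ge0$, we get
\[
M(x,\tau r)\le C_\eps\tau^{-\eps}\Bigl(\frac{q(\tau r)}{q(r)}\Bigr)^{1/2}M^*(x,r)\qquad\text{for }t_0\le\tau\le\tfrac12 .
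\]
By definition, $M^*(x,t_0r)=\sum_{k<i}2^{-k}M(x,2^kt_0r)+t_0M^*(x,r)$. With (K2), this yields
\begin{equation}\label{improve}
M^*(x,t_0r)\le C_\eps t_0^{-\eps}\Bigl(\frac{q(t_0r)}{q(r)}\Bigr)^{1/2}M^*(x,r),
\end{equation}
where $C_\eps$ does not depend on $t_0$. We fix $t_0$, and with it $\eta$, so that $C_\eps\le t_0^{-\eps}$.

Let $\Lambda_t\mu(x)\ne0$, so that $d(x)\le2t$. Among the radii $r=t_0^j\in[2t,1]$, let $r(x)$ be the smallest one such that $U$ is not $\eta$-flat at $(x,r)$. Put $r(x)=1$ if there is none. Starting from $M^*\le C$ and iterating \eqref{improve} over the radii below $r=r(x)$, we obtain
\[
|\Lambda_t\mu(x)|\le C(r/t)^{2\eps}(q(t)q(r))^{-1/2}.
\]
The points of $B_1(a)$ with $r(x)=r$ are covered by $Cr^{2-n}$ balls of radius $r$. Applying \eqref{square2} on each of them gives
\[
\int_{B_1(a)}|\Lambda_t\mu|^p\le C\sum_rr^2\frac{(t/r)^{b-2\eps p}}{(q(t)q(r))^{p/2}}\le C\sum_rr^{2-\alpha p}(t/r)^{b-2\eps p-\alpha p/2}.
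\]
Both exponents are positive, so the sum is at most a constant times a positive power of $t$.

\emph{Step 3: General data.} By Lemma~\ref{le:smooth}, $\mu=\sum_j\mu_j$ in $L^2_{\rm loc}$. The kernels $\rho^{(\theta^j)}$ are strict. So Lemma~\ref{le:max} and the previous steps apply to each $\mu_j$ after rescaling.

For $(i)$, we get $Q_{\theta^j}*|\mu_j|\le C\theta^{j\kappa}$, while $(Q-Q_{\theta^j})*|\mu_j|\le C\theta^{j(\kappa-\alpha)}$ by \eqref{Qr}. For $(ii)$, we get
\[
|F^j-Q_{\theta^j}*\mu_j|(y)\le C\theta^{j\kappa}\bigl(q(d(y))/q(\theta^j)\bigr)^\beta,
\]
and for $\theta^J<d(y)$ the remainder at $y$ is $G^J(y)$, which tends to $0$. For $(iii)$, the $L^p$-averages of $\mu_j$ over balls of radius $\theta^j$, and hence over unit balls, are at most $C\theta^{j(\kappa-\alpha)}$. All these bounds are summable in $j$.
\end{proof}

\section{Characterization of functions with zero nonlocal gradient}\label{sec:char}

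Let $\Omega$ be a bounded Lipschitz domain and let $\rho$ be admissible with horizon $\delta\le1$. Larger horizons reduce to this case by a dilation. We take $U=\Omega$ in the definitions of $d$, $p_0$ and $\Sc_r$. By rescaling, the results of Section~\ref{sec:conv} apply to $\Sc_r$ uniformly in $r\le\delta$.

For $y\in\Gamma_\delta$, let $P(\cdot,y)\in L^2(\Omega)$ be the solution of
\[
Q*P(\cdot,y)=-Q(\cdot-y)\quad\text{in }\Omega .
\]
On $\Omega$, the right side agrees with the Lipschitz function $-(Q-Q_r)(\cdot-y)$ for any $r\le d(y)$. So $P(\cdot,y)$ is well defined and depends continuously on $y$ in $L^2(\Omega)$. In particular, we may take $P$ jointly measurable.

\begin{lemma}[Maximal function bound]\label{le:poisson}
For $2<p_1<p_0$ there are $C,\gamma_0>0$, depending only on $\Omega,s,\nu,A,p_1$, such that
\[
\int_\Omega e^{\gamma_0|x-y|/\delta}|P(x,y)||\phi(x)|\,dx\le C\bigl(\mathcal M|\phi|^{p_1'}(y)\bigr)^{1/p_1'}
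\]
for all $y\in\Gamma_\delta$ and measurable $\phi$. Here $\mathcal M$ is the Hardy--Littlewood maximal operator.
\end{lemma}

\begin{proof}
\emph{Step 1: Doubling the horizon.} Let $r_k=2^{k-J}\delta$ for $0\le k\le J$, with $J$ chosen so that $r_0\le d(y)<2r_0$. The function $K_k=Q_{r_{k+1}}-Q_{r_k}$ vanishes outside $B_{r_{k+1}}$ and satisfies $\norm{K_k}_{1,r_k}\le C\rho(r_k)$. Let $\sigma_0$ be the Dirac mass at $y$, and set
\[
h_k=-\Sc_{r_{k+1}}(K_k*\sigma_k)\in L^2(\Omega),\qquad\sigma_{k+1}=\sigma_k+h_k .
\]
By induction, $Q_{r_k}*\sigma_k=0$ in $\Omega$ for every $k$. Hence $P(\cdot,y)=\sum_{k<J}h_k$. Put
\[
\lambda_k=\frac{r_k^n\rho(r_k)}{q(r_k)},\qquad\omega_k=\Bigl(\frac{q(r_0)}{q(r_k)}\Bigr)^\beta,\qquad m_k=\int e^{\gamma|x-y|/(2r_k)}d|\sigma_k|(x)\ge1 .
\]
By \eqref{basic} and (K2), we have for every $\vartheta>0$ that
\begin{equation}\label{sum}
\sum_k\lambda_k\omega_k^\vartheta\le Cq(r_0)^{\beta\vartheta}\int_{q(r_0/2)}^\infty u^{-1-\beta\vartheta}du\le C(\vartheta).
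\end{equation}

\emph{Step 2: Cancellation.} Let $F$ be bounded and Lipschitz, and let $\mu=\Sc_{r_k}F$. Then $\int Q_{r_k}*\mu\,d\sigma_k=\langle\mu,Q_{r_k}*\sigma_k\rangle=0$, and $F-Q_{r_k}*\mu$ vanishes a.e.\ in $\Omega$. Proposition~\ref{prop:lip}$(ii)$ therefore gives
\[
\Bigl|\int F\,d\sigma_k\Bigr|=|F(y)-Q_{r_k}*\mu(y)|\le C\omega_k\norm F_{1,r_k}.
\]
We apply this to the translates of $K_k$, and also use the definition of $m_k$. For $G_k(z)=K_k*\sigma_k(y+r_{k+1}z)$, this shows
\begin{equation}\label{Gk}
|G_k|\le C\rho(r_k)\omega_k,\qquad|G_k(z)|+|\nabla G_k(z)|\le C\rho(r_k)m_ke^{-\gamma|z|}.
\end{equation}

\emph{Step 3: The masses stay bounded.} We have $\norm\cdot_{H^\alpha}\le\norm\cdot_{L^2}^s\norm\cdot_{H^1}^{1-s}$. For the $L^2$-norm we take the geometric mean of the bounds in \eqref{Gk}, with weights $\frac14$ and $\frac34$. As $m_k\ge1$, this gives
\[
\norm{\psi_aG_k}_{H^\alpha}\le C\rho(r_k)\omega_k^{s/4}m_ke^{-3\gamma|a|/4}.
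\]
Let $\tilde h_k(z)=r_{k+1}^nh_k(y+r_{k+1}z)$. Applying Lemma~\ref{le:energy} to each $\psi_aG_k$ and summing, we get
\begin{equation}\label{hk}
\norm{\tilde h_k}_{L^2(B_1(a))}\le C\lambda_k\omega_k^{s/4}m_ke^{-3\gamma|a|/4}\qquad\text{for }a\in\R^n .
\end{equation}
Hence $m_{k+1}\le m_k+\int e^{\gamma|z|/2}|\tilde h_k|\,dz\le(1+C\lambda_k\omega_k^{s/4})m_k$. Since $m_0=1$, \eqref{sum} implies $m_k\le C$.

\emph{Step 4: Conclusion.} Fix $p_2\in(p_1,p_0)$. By \eqref{Gk} and Proposition~\ref{prop:lip}$(iii)$, $\norm{\tilde h_k}_{L^{p_2}(B_1(a))}\le C\lambda_k$. Interpolation with \eqref{hk} gives $\vartheta,\gamma_0>0$ such that $\norm{\tilde h_k}_{L^{p_1}(B_1(a))}\le C\lambda_k\omega_k^\vartheta e^{-2\gamma_0|a|}$. By H\"older's inequality and $r_{k+1}\le\delta$,
\[
\int e^{\gamma_0|x-y|/\delta}|h_k||\phi|\,dx\le C\lambda_k\omega_k^\vartheta\sum_{a\in\mathbb Z^n}e^{-\gamma_0|a|}\jb a^n\bigl(\mathcal M|\phi|^{p_1'}(y)\bigr)^{1/p_1'}.
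\]
Summing over $k$ with \eqref{sum} finishes the proof.
\end{proof}

\begin{theorem}[Characterization of $\Nz$]\label{th:main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $s,\nu\in(0,1)$ and $A\ge1$. There is $p_0>\frac{2-s}{1-s}$ such that the following holds for all $1\le p<p_0$ and all admissible kernels with these parameters and horizon $\delta\le1$. One can take $p_0=\frac2{1-s}$ if $\Omega$ is flat up to codimension two, in particular if it is $C^1$, convex or polyhedral.
\begin{itemize}
\item[$(i)$] For every $c\in\R$ and $g\in L^p(\Gamma_\delta)$, problem \eqref{C} has exactly one solution $h_{c,g}\in L^p(\Omega_\delta)$, and these solutions make up $\Nz$. For a.e.\ $x\in\Omega$,
\begin{equation}\label{rep}
h_{c,g}(x)=c+\int_{\Gamma_\delta}P(x,y)(g(y)-c)\,dy .
\end{equation}
\item[$(ii)$] There are $C,\gamma_0>0$, depending only on $\Omega,s,\nu,A,p$, with
\[
\norm{e^{\gamma_0\dist(\cdot,\partial\Omega)/\delta}(h_{c,g}-c)}_{L^p(\Omega)}\le C\norm{g-c}_{L^p(\Gamma_\delta)} .
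\]
\item[$(iii)$] The maps $h\mapsto(\int_\Omega Q*h\,dx,\,h|_{\Gamma_\delta})$ and $h\mapsto(\int_\Omega h\,dx,\,h|_{\Gamma_\delta})$ are isomorphisms from $\Nz$ onto $\R\times L^p(\Gamma_\delta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $p_0$ from \eqref{p0}, recall Example~\ref{ex}, and choose $p_1$ with $\max\{p,2\}<p_1<p_0$. Since $p_1'<p'\le\infty$, Lemma~\ref{le:poisson} and the maximal theorem give
\[
\int_{\Gamma_\delta}\int_\Omega e^{\gamma_0|x-y|/\delta}|P(x,y)||\phi(x)||g(y)-c|\,dx\,dy\le C\norm\phi_{L^{p'}(\Omega)}\norm{g-c}_{L^p(\Gamma_\delta)} .
\]
As $|x-y|\ge\dist(x,\partial\Omega)$, the integral in \eqref{rep} converges absolutely for a.e.\ $x$ and satisfies $(ii)$. Extended by $g$ to $\Gamma_\delta$, the function \eqref{rep} solves \eqref{C}, by Fubini's theorem and $\int Q=1$.

For uniqueness, let $h\in L^1(\Omega)$ satisfy $Q*h=0$ in $\Omega$. Given $\phi\in C_c^\infty(\R^n)$, put $\mu=\Sc_\delta\phi$. By Proposition~\ref{prop:lip}$(i)$, $Q*|\mu|$ is bounded. So Fubini's theorem applies, and $\int h\phi=\int h\,(Q*\mu)=\int\mu\,(Q*h)=0$. Thus $h=0$.

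This proves $(i)$, $(ii)$ and the first half of $(iii)$. For the second half, note that $h_{c,g}=h_{0,g}+c\,h_{1,0}$. The function $h_{1,0}=\Sc_\delta1$ is nonzero, and nonnegative by Lemma~\ref{le:max}. So $\int_\Omega h_{1,0}>0$, and for given $g$ each value of $\int_\Omega h_{c,g}$ is attained for exactly one $c$.
\end{proof}

As an application, we extend the single-collar Poincar\'e inequality of \cite[Section~4.3]{KS}.

\begin{corollary}[Horizon-uniform Poincar\'e inequality]
Let $\rho=\rho^s_\delta$ with $w_\delta=w_1(\cdot/\delta)$, and let $\Omega$ and $p$ be as in Theorem~\ref{th:main}. If $u\in L^p(\Omega_\delta)$ satisfies $D_\rho u\in L^p(\Omega;\R^n)$, $u=0$ in $\Gamma_\delta$ and $\int_\Omega Q*u\,dx=0$, then $\norm u_{L^p(\Omega)}\le C\norm{D_\rho u}_{L^p(\Omega)}$, with $C$ independent of $\delta\le1$.
\end{corollary}

\begin{proof}
By the classical Poincar\'e inequality, $(Q*u)|_\Omega$ has an extension $v$ with $\norm v_{W^{1,p}(\R^n)}\le C\norm{D_\rho u}_{L^p(\Omega)}$. By \cite[Theorem~2]{CKS}, convolution with $Q$ has a bounded right inverse $W^{1,p}(\R^n)\to L^p(\R^n)$. Scaling from $\delta=1$ gives $\tilde u$ with $Q*\tilde u=v$ and $\norm{\tilde u}_{L^p}\le C(\norm v_{L^p}+\delta\norm{\nabla v}_{L^p})$. Now apply Theorem~\ref{th:main}$(ii)$ to $u-\tilde u=h_{0,-\tilde u}$.
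\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}

By the case $p=1$ of Theorem~\ref{th:main}, the only functions with zero nonlocal gradient that vanish in $\Gamma_\delta$ are the multiples of $h_{1,0}$. Suppose that $h_{1,0}\notin L^p$. Then neither map in Theorem~\ref{th:main}$(iii)$ is onto, and the elements of $\Nz$ are determined by their collar values alone.

\begin{theorem}[Optimality of both ranges]\label{th:sharp}
Let $\rho$ be admissible and of exact order $s$, in the sense that $q(t)\le Ct^{1-s}$ for all $t>0$. This holds for $\rho^s_\delta$.
\begin{itemize}
\item[$(i)$] On every bounded Lipschitz domain, $h_{1,0}\notin L^{2/(1-s)}(\Omega)$.
\item[$(ii)$] If $n\ge2$ and $p>\frac{2-s}{1-s}$, there is a bounded Lipschitz domain with $h_{1,0}\notin L^p(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
After a dilation, $\delta=1$. Then $\mu=h_{1,0}=\Sc1$ is a positive solution.

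\emph{Part $(i)$.} We use a Pohozaev-type argument, cf.~\cite{RS}. Suppose that $\mu\in L^p$ with $p=2/\alpha$. Let $w=1-Q*\mu$, which vanishes in $\Omega$, and let $\Sigma_t=\{\dist(\cdot,\partial\Omega)<t\}$. Splitting $Q=Q_t+(Q-Q_t)$ and using \eqref{basic}, we find for $|z|\le4t$ that
\[
\norm{w-w(\cdot+z)}_{L^p}\le\norm{Q-Q(\cdot+z)}_{L^1}\norm\mu_{L^p}\le Cq(t)\le Ct^\alpha .
\]
For small $t$ and $x\in\Sigma_{2t}$, \eqref{density} gives $|w(x)|^p\le C\fint_{B_{4t}}|w(x)-w(x+z)|^pdz$. Hence $\norm w_{L^p(\Sigma_{2t})}\le Ct^\alpha$. Consider
\[
I_t=\int\mu\;x\cdot\nabla(\varphi_t*Q*\mu)\,dx=-\int_{\Sigma_t}\mu\;x\cdot(\nabla\varphi_t*w)\,dx .
\]
Since $|\Sigma_t|\le Ct$, we have $|I_t|\le C\norm\mu_{L^p(\Sigma_t)}\,t^{\alpha-1}\,t^{1-2/p}=C\norm\mu_{L^p(\Sigma_t)}\to0$.

On the other hand, $\nabla(\varphi_t*Q)$ is odd. So $2I_t=\langle k_t*\mu,\mu\rangle$, where
\[
k_t=z\cdot\nabla(\varphi_t*Q)=-\varphi_t*\rho+\operatorname{div}(z\varphi_t)*Q .
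\]
Here we used $z\cdot\nabla Q=-\rho$. The last term tends to $0$ in $L^1$, because $\operatorname{div}(z\varphi)$ has mean zero. Thus $2I_t\to-\langle\rho*\mu,\mu\rangle$. This limit is negative, since $\mu\ge0$, $\mu\ne0$ and $\rho>0$ near $0$. We have reached a contradiction.
\smallskip

\emph{Part $(ii)$, Step 1: The domain.} We may assume $p<\infty$. Since $\alpha p>1+\alpha$, there is $m>0$ with
\[
n-\alpha p<m<n-1-\alpha .
\]
Let $E\subset B'_{1/2}\subset\R^{n-1}$ be a compact Ahlfors $m$-regular set, for instance a self-similar Cantor set. For $L\ge2$, put
\[
\Omega=\{(x',x_n):|Lx'|<1,\ -3<x_n<-\dist(Lx',E)\},\qquad E_L=(E/L)\times\{0\}\subset\partial\Omega .
\]
This is a bounded Lipschitz domain. Let $x\in E_L$ and $r>0$. Every $z\in\Omega\cap B_r(x)$ satisfies $\dist(z',E/L)<r/L$. So $\Omega\cap B_r(x)$ is covered by $CL^{m+1}$ balls of radius $r/L$ with centers in $B_r(x)$. Applying \eqref{MV} to each of them and using (K2), we get
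\begin{equation}\label{thin}
M(x,r)\le\eps\sup_{B_{3r}(x)}V(\cdot,r),\qquad\eps:=CL^{m+1+\alpha-n}.
\end{equation}
Here and in Step 2, constants do not depend on $L$. Thus $\eps\to0$ as $L\to\infty$.

\emph{Step 2: Slow decay on $E_L$.} By Lemma~\ref{le:decay}, $Q*\mu$ is the uniform limit of the continuous functions $(Q-Q_r)*\mu$. Hence $Q*\mu(x)=1$, that is, $F_r(x)=V(x,r)$. Write $V_j,M_j,M_j^*$ for the values at $(x,2^{-j})$. From \eqref{thin}, $V(\cdot,r)\le F_r$ and \eqref{grad}, and from the definitions, we have
\[
M_j\le\eps(V_j+CM_j^*),\qquad M^*_{j+1}=M_{j+1}+\tfrac12M_j^*,\qquad V_j-V_{j+1}\le2^nM_j .
\]
We claim that $M_j^*\le8\eps V_j$ for all $j\ge0$ if $\eps$ is small. For $j=0$, this follows from $V_0=1$, $V\le1$ and \eqref{thin}. If it holds for $j$, then $V_{j+1}\ge(1-2^{n+3}\eps)V_j$, and so
\[
(1-C\eps)M^*_{j+1}\le\eps V_{j+1}+4\eps V_j\le6\eps V_{j+1}.
\]
This proves the claim, and with it the bound
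\begin{equation}\label{slow}
V(x,2^{-j})\ge(1-2^{n+3}\eps)^j\qquad\text{for }x\in E_L,\ j\ge0 .
\end{equation}

\emph{Step 3: Contradiction.} Let $\tau=\alpha-(n-m)/p>0$, and fix $L$ so large that Step 2 applies and $1-2^{n+3}\eps>2^{-\tau}$. Let $\pi$ be a probability measure on $E_L$ with $\pi(B_t(z))\le Ct^m$ for all balls. Suppose that $\mu\in L^p$. Jensen's inequality and Fubini's theorem give
\[
\int M(x,t)\,d\pi(x)\le Cq(t)t^{(m-n)/p}\norm\mu_{L^p}\le Ct^\tau .
\]
Therefore $\int V(x,2^{-j})\,d\pi\le2^n\sum_{i\ge j}\int M(x,2^{-i})\,d\pi\le C2^{-j\tau}$. For large $j$, this contradicts \eqref{slow}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} H.~Abels and G.~Grubb, \emph{Fractional-order operators on nonsmooth domains}, J. Lond. Math. Soc. 107 (2023).
\bibitem{BCM} J.~C. Bellido, J.~Cueto and C.~Mora-Corral, \emph{Non-local gradients in bounded domains motivated by continuum mechanics: fundamental theorem of calculus and embeddings}, Adv. Nonlinear Anal. 12 (2023).
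\bibitem{BG} J.~C. Bellido and G.~Garc\'ia-S\'aez, \emph{A general theory of nonlocal elasticity based on nonlocal gradients and connections with Eringen's model}, arXiv:2601.19797.
\bibitem{BMS} J.~C. Bellido, C.~Mora-Corral and H.~Sch\"onberger, \emph{Nonlocal gradients: fundamental theorem of calculus, Poincar\'e inequalities and embeddings}, arXiv:2402.16487.
\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto, \emph{Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains}, J. Funct. Anal. 284 (2023).
\bibitem{CFR} R.~Colombo, X.~Fern\'andez-Real and X.~Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability}, arXiv:2607.14909.
\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973).
\bibitem{CKS} J.~Cueto, C.~Kreisbeck and H.~Sch\"onberger, \emph{A variational theory for integral functionals involving finite-horizon fractional gradients}, Fract. Calc. Appl. Anal. 26 (2023).
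\bibitem{KS} C.~Kreisbeck and H.~Sch\"onberger, \emph{Non-constant functions with zero nonlocal gradient and their role in nonlocal Neumann-type problems}, Nonlinear Anal. 249 (2024), 113642; arXiv:2402.11308.
\bibitem{L} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{MY} W.~Ma and S.~Yang, \emph{Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains}, arXiv:2610.05753.
\bibitem{RS} X.~Ros-Oton and J.~Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014).
\bibitem{S} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998).
\end{thebibliography}

\end{document}
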